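\documentclass[a4paper,10pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\R}{\mathbb R}
\newcommand{\cL}{\mathcal L}
\newcommand{\Sph}{\mathbb S^{n-1}}
\DeclareMathOperator{\diam}{diam}

\title[Rough sources in the inverse Monge--Amp\`ere problem]
{A Midpoint Proof of Uniqueness for Rough Sources in the Inverse Monge--Amp\`ere Problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of the theorem of Uhlmann and Zimmermann that a nonnegative $L^1$ source in the equation
\[
\det D^2u=f\quad\text{in }\Omega
\]
is determined by the boundary slopes of the Alexandrov solutions with large cylindrical Dirichlet data. Two solutions with the same measurements share almost every subgradient. A midpoint inequality shows that, at amplitude $t$, the two points at which a shared subgradient occurs are $O(t^{-1/2})$ apart in the directions transverse to the cylinder. The sources therefore give equal mass to every half-space. The proof uses no change of variables formula, no stability theory and no convergence of gradients. It applies to all finite nonnegative measures, to all bounded convex $C^1$ domains, and to the gradient-weighted equation $\vartheta(\nabla u)\det D^2u=f$.
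\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

This paper concerns the inverse source problem for
\begin{equation}\label{eq:MA}
\begin{cases}
\det D^2u=\mu&\text{in }\Omega,\\
u=\varphi&\text{on }\partial\Omega.
\end{cases}
\end{equation}
One prescribes $\varphi$, observes the slope of the convex solution at the boundary, and asks whether these observations determine $\mu$. The corresponding question for the Poisson equation has a negative answer, since a compactly supported perturbation of the solution is invisible at the boundary. For \eqref{eq:MA}, Uhlmann and Zimmermann \cite{UZ} proved uniqueness among all sources $\mu=f\,dx$ with $0\le f\in L^1(\Omega)$. We derive their theorem from three elementary lemmas on convex functions. The argument also covers singular sources, which lie outside the scope of their method \cite[Section~10.1]{UZ}.

\subsection{Alexandrov solutions and boundary measurements}

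Throughout, $\Omega\subset\R^n$, $n\ge2$, is a bounded convex domain with $C^1$ boundary and outward unit normal $\nu$. For a convex $u\in C(\overline\Omega)$ and any $x\in\overline\Omega$, including boundary points, put
\[
\partial u(x):=\{p\in\R^n:\ u(z)\ge u(x)+p\cdot(z-x)\text{ for all }z\in\overline\Omega\},
\]
and write $\partial u(A):=\bigcup_{x\in A}\partial u(x)$. Let $\mu$ be a finite nonnegative Borel measure on $\Omega$. We call $u$ an \emph{Alexandrov solution} of \eqref{eq:MA} if $u=\varphi$ on $\partial\Omega$ and
\begin{equation}\label{eq:Alexandrov}
\cL^n(\partial u(A))=\mu(A)\qquad\text{for every Borel set }A\subset\Omega,
\end{equation}
where $\cL^n$ is Lebesgue measure.

For $\varphi\in C^1(\partial\Omega)$, with tangential gradient $\nabla_\tau\varphi$, the measurement introduced in \cite{UZ} is the \emph{extremal boundary slope}
\[
q_u(x):=\inf\{a\in\R:\ \nabla_\tau\varphi(x)+a\nu(x)\in\partial u(x)\},\qquad x\in\partial\Omega,
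\]
where $\inf\varnothing=+\infty$. The boundary values we use are the \emph{cylindrical data} $t\Phi_\omega$, with $t>0$, $\omega\in\Sph$, and
\[
\Phi_\omega(x):=\tfrac12|P_\omega x|^2,\qquad P_\omega x:=x-(\omega\cdot x)\omega.
\]
For these data \eqref{eq:MA} has exactly one Alexandrov solution; see \cite[Theorem~1.6.2]{Gutierrez} for strictly convex $\Omega$ and \cite{Hartenstine} in general. This fact gives meaning to the measurements, but our proofs do not use it.

\subsection{Main results}

\begin{theorem}[Cylindrical-data uniqueness]\label{thm:main}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded convex $C^1$ domain, and let $\mu_1,\mu_2$ be finite nonnegative Borel measures on $\Omega$. Denote by $u^\omega_{j,t}$ the Alexandrov solution of \eqref{eq:MA} with source $\mu_j$ and boundary value $t\Phi_\omega$. Assume that each $\omega\in\Sph$ admits positive amplitudes $t_k=t_k^\omega\to\infty$ for which
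\begin{equation}\label{eq:data}
q_{u^\omega_{1,t_k}}=q_{u^\omega_{2,t_k}}\quad\text{on }\partial\Omega,\qquad k\in\mathbb N.
\end{equation}
Then $\mu_1=\mu_2$.
\end{theorem}

The main theorem of \cite{UZ} is the following special case.

\begin{corollary}[{Integrable sources, \cite[Theorem~1.2]{UZ}}]\label{cor:UZ}
Let $\Omega\subset\R^n$, $n\ge2$, be a bounded uniformly convex $C^{1,1}$ domain, and let $0\le f_1,f_2\in L^1(\Omega)$. If the sources $\mu_j=f_j\,dx$ satisfy \eqref{eq:data} along some sequence $t_k^\omega\to\infty$ for each $\omega\in\Sph$, then $f_1=f_2$ almost everywhere.
\end{corollary}

In particular, the slopes for all $\varphi\in C^1(\partial\Omega)$ determine the source, which is \cite[Corollary~1.3]{UZ}. The second main theorem of that paper also follows from our argument.

\begin{theorem}[Gradient weights]\label{thm:weighted}
Let $\vartheta\colon\R^n\to(0,\infty)$ be a locally integrable Borel function with $\vartheta\ge c_\vartheta>0$ almost everywhere. Theorem~\ref{thm:main} remains true if the $u^\omega_{j,t}\in C(\overline\Omega)$ are any convex functions with boundary value $t\Phi_\omega$ that solve $\vartheta(\nabla u)\det D^2u=\mu_j$, in the sense that
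\begin{equation}\label{eq:weighted}
\int_{\partial u(A)}\vartheta(p)\,dp=\mu_j(A)\qquad\text{for every Borel set }A\subset\Omega.
\end{equation}
\end{theorem}

For $L^1$ sources on uniformly convex $C^{1,1}$ domains, this is \cite[Theorem~1.5]{UZ}.

\subsection{Relation to earlier work}

Two methods have been applied to this inverse problem. The first linearizes the boundary map at a fixed solution. It was used by Liimatainen and Lin \cite{LL} for smooth positive sources in the plane, and by Uhlmann and Zimmermann \cite{UZlin} in planar and real-analytic settings.

The second uses large boundary values and is due to C\^arstea and Ghosh \cite{CG}. They introduced the data $t\Phi_\omega$ and read off the X-ray transform of a smooth positive source from an asymptotic expansion of the solution, which they justified with barriers. Lin \cite{Lin} carried this over to $k$-Hessian equations.

The closest work is \cite{UZ}. From it we take the extremal slope, the description of the boundary subdifferential as a ray, and the observation that the measurements determine $\partial u(\Omega)$ up to a null set. In \cite{UZ} that observation is proved by showing that $q_u$ is measurable and that its graph has a null image in gradient space, a step that uses the $C^{1,1}$ boundary. A change of variables formula, which needs an absolutely continuous source, then gives integral identities involving $\nabla u$. Finally, the stability theorem for the Dirichlet problem and the almost everywhere convergence of gradients allow a passage to the limit $t\to\infty$.

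Here the first of these steps is reduced to Alexandrov's classical lemma on slopes with two contact points. The others are replaced by an explicit inequality between the two sources at a fixed amplitude. The tools are standard. Lemma~\ref{lem:height} uses the sliding-plane argument behind Alexandrov's maximum principle \cite[Theorem~1.4.2]{Gutierrez}. Lemma~\ref{lem:midpoint} is the usual midpoint computation for near-minimizers of a quadratic function. The Cram\'er--Wold theorem \cite{CW} plays the role that the Fourier-slice identity has in \cite{CG,UZ}. What is new is the comparison of the two solutions through the contact points of a shared subgradient, which removes the need to study the limit of either solution.

\subsection{Strategy of the uniqueness proof}

Let $u_1,u_2$ have boundary value $t\Phi_\omega$ and the same boundary slopes. Almost every subgradient of $u_1$ at an interior point $x$ is a subgradient of $u_2$ at some interior point $y$. Both functions lie between $t\Phi_\omega-C$ and $t\Phi_\omega$, with $C$ independent of $t$. Evaluating the two supporting planes at $(x+y)/2$ then gives
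\[
|P_\omega(x-y)|\le\sqrt{8C/t}.
\]
So the $\mu_1$-mass of a half-space parallel to $\omega$ is at most the $\mu_2$-mass of the same half-space enlarged by $\sqrt{8C/t}$. Now let $t\to\infty$.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} recalls two classical facts with their proofs. Sections~\ref{sec:image} and~\ref{sec:large} contain the three lemmas, and Section~\ref{sec:proof} combines them to prove all the results above. Section~\ref{sec:scope}, which is not needed for these proofs, discusses interior normal derivatives and the limits of the method. No result of \cite{UZ} is assumed.

\section{Notation and preliminaries}\label{sec:prelim}

We write $B_r(p)$ for an open ball, $B_1:=B_1(0)$, $d:=\diam\Omega$, and
\[
H_{e,s}:=\{x\in\R^n:\ e\cdot x\le s\},\qquad e\in\Sph,\ s\in\R.
\]
Measures on $\Omega$ are extended by zero to $\R^n$. By definition, $p\in\partial u(x)$ if and only if $x$ minimizes $z\mapsto u(z)-p\cdot z$ over $\overline\Omega$. By compactness, every $p\in\R^n$ therefore belongs to $\partial u(x)$ for some $x\in\overline\Omega$.

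\begin{lemma}[{Alexandrov; cf.\ \cite[Lemma~1.1.12]{Gutierrez}}]\label{lem:null}
For convex $u\in C(\overline\Omega)$, the set
\[
Z_u:=\{p\in\R^n:\ p\in\partial u(x)\cap\partial u(y)\text{ for some }x\ne y\text{ in }\overline\Omega\}
\]
is Lebesgue null.
\end{lemma}

\begin{proof}
The function $u^*(p):=\max_{z\in\overline\Omega}(p\cdot z-u(z))$ is Lipschitz, hence differentiable almost everywhere. If $p\in\partial u(x)$, then $p'\mapsto u^*(p')-p'\cdot x$ attains its minimum $-u(x)$ at $p$. So $x=\nabla u^*(p)$ whenever $u^*$ is differentiable at $p$, and such a $p$ is not in $Z_u$.
\end{proof}

\begin{lemma}[Cram\'er--Wold \cite{CW}]\label{lem:CW}
Two finite Borel measures on $\R^n$ that agree on every $H_{e,s}$ are equal.
\end{lemma}

\begin{proof}
Their images under $x\mapsto e\cdot x$ have the same distribution function and so coincide. Hence the Fourier transforms of the two measures agree on every line $\R e$, that is, everywhere.
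\end{proof}

\section{Determination of the interior subgradient image}\label{sec:image}

\begin{lemma}[Shared subgradients]\label{lem:shared}
Let $u_1,u_2\in C(\overline\Omega)$ be convex, with the same boundary value $\varphi\in C^1(\partial\Omega)$ and with $q_{u_1}=q_{u_2}$. Then
\[
\partial u_1(\Omega)\setminus Z_{u_1}\subset\partial u_2(\Omega).
\]
\end{lemma}

\begin{proof}
Let $y\in\partial\Omega$. If $p\in\partial u_j(y)$, then $y$ minimizes $\varphi(z)-p\cdot z$ over $\partial\Omega$, so $p=\nabla_\tau\varphi(y)+a\nu(y)$ for some $a\in\R$. The set of all $a$ arising in this way is closed. With each element it contains all larger numbers, because $\nu(y)\cdot(z-y)\le0$ for $z\in\overline\Omega$. Thus
\begin{equation}\label{eq:ray}
\partial u_j(y)=\{\nabla_\tau\varphi(y)+a\nu(y):\ a\in\R,\ a\ge q_{u_j}(y)\},
\end{equation}
and in particular $\partial u_1(y)=\partial u_2(y)$.

Now let $p\in\partial u_1(x)\setminus Z_{u_1}$ with $x\in\Omega$, and choose $y\in\overline\Omega$ with $p\in\partial u_2(y)$. If $y$ were a boundary point, we would have $p\in\partial u_1(y)$ and $y\ne x$, contrary to $p\notin Z_{u_1}$. So $y\in\Omega$.
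\end{proof}

\section{Large-amplitude boundary values}\label{sec:large}

Fix $\omega\in\Sph$, $t>0$ and $0\le M<\infty$. In this section we consider convex functions $u\in C(\overline\Omega)$ such that
\begin{equation}\label{eq:class}
u=t\Phi_\omega\ \text{ on }\partial\Omega,\qquad \cL^n(\partial u(\Omega))\le M.
\end{equation}
We set
\begin{equation}\label{eq:constants}
C:=d\,\Bigl(\frac{M}{\cL^n(B_1)}\Bigr)^{1/n},\qquad \delta(t):=\sqrt{8C/t}.
\end{equation}
Note that $C$ does not depend on $t$.

\begin{lemma}[Height bound]\label{lem:height}
If $u$ satisfies \eqref{eq:class}, then $t\Phi_\omega-C\le u\le t\Phi_\omega$ in $\Omega$.
\end{lemma}

\begin{proof}
Let $x\in\Omega$. At both ends of the chord through $x$ parallel to $\omega$, the function $u$ equals $t\Phi_\omega(x)$. Convexity gives $h:=t\Phi_\omega(x)-u(x)\ge0$.

Suppose $h>0$, and put $p_0:=t\nabla\Phi_\omega(x)$. For $p\in B_{h/d}(p_0)$ and $z\in\partial\Omega$, the convexity of $\Phi_\omega$ gives
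\[
u(z)=t\Phi_\omega(z)\ge u(x)+h+p_0\cdot(z-x)>u(x)+p\cdot(z-x).
\]
So no boundary point minimizes $u(z)-p\cdot z$ over $\overline\Omega$, and therefore $p\in\partial u(\Omega)$. Hence $\cL^n(B_1)(h/d)^n\le M$, which says that $h\le C$.
\end{proof}

\begin{lemma}[Midpoint inequality]\label{lem:midpoint}
Let $u_1,u_2$ satisfy \eqref{eq:class}. If $x,y\in\Omega$ and $p\in\partial u_1(x)\cap\partial u_2(y)$, then $|P_\omega(x-y)|\le\delta(t)$.
\end{lemma}

\begin{proof}
Let $m:=(x+y)/2\in\Omega$. By Lemma~\ref{lem:height} and the subgradient inequality,
\begin{align*}
t\Phi_\omega(m)&\ge u_1(m)\ge t\Phi_\omega(x)-C+p\cdot(m-x),\\
t\Phi_\omega(m)&\ge u_2(m)\ge t\Phi_\omega(y)-C+p\cdot(m-y).
\end{align*}
On adding the two lines, the terms containing $p$ cancel, and we are left with
\[
2C\ge t\bigl(\Phi_\omega(x)+\Phi_\omega(y)-2\Phi_\omega(m)\bigr)=\tfrac t4|P_\omega(x-y)|^2.\qedhere
\]
\end{proof}

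\section{Proof of the uniqueness theorems}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Fix $e\in\Sph$ and $s\in\R$. Since $n\ge2$, we can choose $\omega\in\Sph$ orthogonal to $e$. Let $t$ be one of the amplitudes $t_k^\omega$, and write $u_j:=u^\omega_{j,t}$. Both functions satisfy \eqref{eq:class} with $M:=\max_j\mu_j(\Omega)$.

Let $x\in\Omega\cap H_{e,s}$ and $p\in\partial u_1(x)\setminus Z_{u_1}$. Lemma~\ref{lem:shared} provides $y\in\Omega$ with $p\in\partial u_2(y)$, and Lemma~\ref{lem:midpoint} gives $e\cdot(y-x)=e\cdot P_\omega(y-x)\le\delta(t)$. Therefore
\begin{equation}\label{eq:inclusion}
\partial u_1(\Omega\cap H_{e,s})\subset\partial u_2(\Omega\cap H_{e,s+\delta(t)})\cup Z_{u_1}.
\end{equation}
Take the Lebesgue measure of both sides. By \eqref{eq:Alexandrov} and Lemma~\ref{lem:null},
\begin{equation}\label{eq:halfspace}
\mu_1(H_{e,s})\le\mu_2(H_{e,s+\delta(t)}).
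\end{equation}
As $t=t_k^\omega\to\infty$ we have $\delta(t)\to0$. Since $\mu_2$ is finite, it follows that $\mu_1(H_{e,s})\le\mu_2(H_{e,s})$. Exchanging the indices gives equality, and Lemma~\ref{lem:CW} shows that $\mu_1=\mu_2$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:UZ}]
Uniform convexity is defined in \cite{UZ} by the inequality $\nu(x)\cdot(z-x)\le-\kappa|z-x|^2$ for $x\in\partial\Omega$ and $z\in\overline\Omega$, with some $\kappa>0$. Such a domain is convex: if a segment joining $a,b\in\Omega$ met $\partial\Omega$ at $x$, then the oppositely directed vectors $a-x$ and $b-x$ would both have negative inner product with $\nu(x)$. Theorem~\ref{thm:main} now gives $f_1\,dx=f_2\,dx$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:weighted}]
By \eqref{eq:weighted} and $\vartheta\ge c_\vartheta$, the solutions satisfy \eqref{eq:class} with $M:=c_\vartheta^{-1}\max_j\mu_j(\Omega)$. So \eqref{eq:inclusion} holds as before. Integrating $\vartheta$ over both sides gives \eqref{eq:halfspace}, and the rest of the proof is unchanged.
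\end{proof}

\section{Scope and limitations}\label{sec:scope}

\subsection{Interior normal derivatives}

The measurement can also be expressed through the interior normal derivative
\[
\partial_\nu^-u(x):=\lim_{r\downarrow0}\frac{u(x)-u(x-r\nu(x))}{r}\in(-\infty,+\infty],\qquad x\in\partial\Omega.
\]
The limit exists because, by convexity, the quotient increases as $r$ decreases. In \cite{UZ} it is identified with $q_u(x)$ for Lipschitz solutions, and barriers show that bounded sources produce such solutions. A standard separation argument gives the identification in general. That the two quantities are finite at the same points is already in Nie and Seppi \cite[Section~4]{NS}.

\begin{proposition}[Slope as a normal derivative]\label{prop:normal}
If $u\in C(\overline\Omega)$ is convex with boundary value $\varphi\in C^1(\partial\Omega)$, then $q_u=\partial_\nu^-u$ on $\partial\Omega$.
\end{proposition}

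\begin{proof}
Fix $x\in\partial\Omega$, and write $\nu=\nu(x)$ and $a=\partial_\nu^-u(x)$. Testing any subgradient at $x$ against the points $x-r\nu$ shows that $q_u(x)\ge a$. For the converse we may assume $a<\infty$. Then $u(x-r\nu)\ge u(x)-ra$ whenever $x-r\nu\in\Omega$. Thus the line $L:=\{(x-r\nu,\,u(x)-ra):r\in\R\}$ misses the open convex set $E:=\{(z,h):z\in\Omega,\ h>u(z)\}$.

By the geometric Hahn--Banach theorem \cite[Theorem~11.2]{Rockafellar}, some hyperplane contains $L$ and misses $E$. It is not vertical, since the projection of $L$ meets $\Omega$. So it is the graph of an affine function $\ell\le u$ with $\ell(x)=u(x)$ and $\nabla\ell\cdot\nu=a$. Hence $\nabla\ell\in\partial u(x)$, and \eqref{eq:ray} gives $q_u(x)\le a$.
\end{proof}

Consequently, Theorems~\ref{thm:main} and~\ref{thm:weighted} hold with $\partial_\nu^-u$ in place of $q_u$. This contains \cite[Corollary~1.4]{UZ} and removes its assumption that the sources are bounded.

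\subsection{Global versus local data}

Inequality \eqref{eq:halfspace} needs only one boundary measurement, but it yields uniqueness only in the limit $t\to\infty$. As in \cite{CG,UZ}, the amplitudes must therefore be unbounded, and we obtain no uniqueness result from data near a fixed boundary value. Lemma~\ref{lem:shared} also requires the slopes to agree on the whole boundary.

\end{document}
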